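# Optimal Rates for Robust Community Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much accuracy is lost in the sparse two-community stochastic block model when an adversary edits $\eta n$ edges? Hopkins, Hua, Mohanty, Rajaraman and Steurer recently showed that the loss tends to zero with $\eta$, without a rate. We give a nearly-linear-time algorithm whose overlap is within $\eta^{4/5-o(1)}$ of the Bayes-optimal overlap everywhere above the Kesten–Stigum threshold. We also show that no estimator achieves a larger exponent throughout this range. In mean squared error the algorithm loses $\eta\,\mathrm{polylog}(1/\eta)$, which is optimal up to the logarithmic factor for every choice of parameters.

The algorithm is belief propagation with a correction that holds finitely many moments of the messages in place. The main step is to show that this iteration contracts all small perturbations of its fixed point.

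## 1 Introduction

In the block model $\mathrm{SBM}(n,d,\lambda)$, the vertices receive independent uniform labels $\sigma_v\in\{\pm1\}$, and the graph $G$ contains each edge $uv$ independently with probability $\frac dn(1+\lambda\sigma_u\sigma_v)$. We fix $|\lambda|<1$ and assume $d\lambda^2>1$, since otherwise the labels cannot be estimated at all [MNS15]. Estimates $\hat\sigma\in\{\pm1\}^n$ and $\hat m\in[-1,1]^n$ are scored by
$$\mathrm{ov}(\hat\sigma)=\frac1n\Big|\sum_v\hat\sigma_v\sigma_v\Big|,\qquad \mathrm{mse}(\hat m)=\min_\pm\frac1n\sum_v(\hat m_v\pm\sigma_v)^2 .$$
Write $\mathrm{OPT}$ and $\mathrm{MMSE}$ for the best limiting expected scores given $G$.

**The price of corruption.** An *$\eta$-adversary* sees $G$ and $\sigma$, but not the algorithm's coins. It adds or deletes at most $\eta n$ edges to produce the input $G'$. The main theorem of [HHMRS26] says that for every $\varepsilon>0$ there is some $\eta>0$ at which overlap $\mathrm{OPT}-\varepsilon$ is achievable in nearly-linear time. Its proof requires $\eta\ll\varepsilon d^{-t}$, where the number $t$ of rounds of belief propagation (BP) comes from a qualitative limit theorem. We determine the trade-off between $\varepsilon$ and $\eta$.

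**Theorem 1.1 (Main theorem).** *Let $|\lambda|<1$ and $d\lambda^2>1$. There are a constant $C$ and a nearly-linear-time algorithm, mapping $(G',\eta)$ to $(\hat\sigma,\hat m)$, with the following guarantee. For every $\alpha<4/5$, every sufficiently small $\eta>0$ and every $\eta$-adversary,*

*(a) $\mathbb E\,\mathrm{ov}(\hat\sigma)\ge\mathrm{OPT}-\eta^\alpha-o(1)$;*

*(b) $\mathbb E\,\mathrm{mse}(\hat m)\le\mathrm{MMSE}+\eta\log^C(1/\eta)+o(1)$.*

One might expect the loss in overlap to be nearly linear in $\eta$ as well. This is false.

**Theorem 1.2 (Both exponents are optimal).**

*(a) For every $d>1$ and $\alpha>4/5$ there is $\kappa>0$ with the following property. If $1<d\lambda^2<1+\kappa$ and $\eta$ is sufficiently small, then every estimator has $\mathbb E\,\mathrm{ov}\le\mathrm{OPT}-\eta^\alpha+o(1)$ against some $\eta$-adversary.*

*(b) Whenever $d\lambda^2>1$ there is $c>0$ such that, for small $\eta$, some $\eta$-adversary forces $\mathbb E\,\mathrm{mse}\ge\mathrm{MMSE}+c\eta-o(1)$ and $\mathbb E\,\mathrm{ov}\le\mathrm{OPT}-c\eta+o(1)$.*

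These lower bounds are information-theoretic, and their adversaries only delete edges. Thus $4/5$ is exactly the best overlap exponent valid for all parameters. For an individual pair $(d,\lambda)$ we place the exponent in $[4/5,1]$ but do not determine it.

**The algorithm: normalized BP.** Let $f(h)=\operatorname{artanh}(\lambda\tanh h)$. The polynomials $p_i,\Psi_i$ and the numbers $c_i$ below form a finite list depending only on $d$ and $\lambda$ (see Section 5). Running time counts real arithmetic operations.

> **Algorithm 1.**
> 1. *Initialize.* Compute messages $y$ on the directed edges of $G'$ from the robust eigenvector estimate of [HHMRS26], as in Lemma 3.3.
> 2. *Iterate.* Repeat $\lceil\log n\rceil$ times: set $z_{u\to v}=f\big(\sum_{x\in\partial u\setminus v}y_{x\to u}\big)$, and then $y_e=z_e-\sum_ip_i(z_e)\big(\operatorname{avg}_{e'}\Psi_i(z_{e'})-c_i\big)$.
> 3. *Estimate.* Set $\hat m_v=\tanh\sum_{x\in\partial v}y_{x\to v}$.
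> 4. *Round.* Draw independent signs $\hat\sigma_v$ with means $\phi(\hat m_v/\eta^{2/5})$, where $\phi(x)=\operatorname{sgn}(x)\min\{1,(|x|-1)_+\}$.

### 1.1 Related work

Optimal recovery without corruptions is due to [MNS16, YP22]. Robust weak recovery down to the threshold appears in [DdNS21, MRW24], and [LM22] obtains robust optimal error exponents as $d\lambda^2\to\infty$. The closest work is [HHMRS26], which we use as a black box at a fixed accuracy. In dense models, [IS24, IS26] make approximate message passing robust, with constants that grow with the number of iterations, and [CFM23] proves local stability of its fixed point for $\mathbb Z_2$ synchronization.

We adapt several known ideas.

- Lemma 4.1 is a quantitative form of the way [YP22] uses the stringy tree lemma of [EKPS00].
- Lemma 5.2 uses the path decomposition behind Haagerup's inequality [Haa79], and the long induced paths of very sparse graphs [NZ96].
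- Lemma 5.4 is a weak relative of Friedman's theorem and of strong convergence [Fri08, BC19]. It conditions on neighborhoods as in [BC15], and is in the spirit of the entropy arguments of [BS19, Aus25].
- Lemma 6.3 uses stochastic localization [Eld13, EM22], and Lemma 6.4 uses the switching method [McK81].

## 2 Technical overview

**Contraction.** Errors can grow exponentially with the number of BP rounds, so we first make the iteration contract. On the tree, the sum of squared influences at distance $k$ decays exponentially. To use this on $G$ we split a perturbation into three parts.

- Its large entries lie on a small set, which is almost a forest.
- The part of the remainder that is a local function of the labeled graph is damped by the normalization in Step 2.
- What is left behaves as it would on a tree, by a first-moment bound for a Gaussian model.

Consequently the messages end up within about $\sqrt\eta$ of the clean ones in root mean square.

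**The adversary knows the labels.** Even a small error is costly if it is correlated with $\sigma$. Contraction shows that the whole run can be reconstructed from $G$ and about $\eta n$ bits. We prove that so few bits move the posterior mean by only about $\sqrt\eta$. This gives the mean squared error bound.

**Where $4/5$ comes from.** Rounding smoothly at width $w$ costs $w^2$. A switching argument shows that the adversary cannot aim its perturbation at the $O(w)$ fraction of undecided vertices. The rounded means therefore move by $\sqrt{\eta/w}$, and correlating this movement with the labels costs $\sqrt\eta\cdot\sqrt{\eta/w}$. The two costs balance at $w=\eta^{2/5}$.

Near the threshold this calculation is tight. One edge then decides the signs of about $1/w$ undecided vertices. The adversary gains $w^{-1/2}$ per edge by choosing the option that is wrong for most of them.

## 3 Preliminaries

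Constants $C,c>0$ depend only on $d,\lambda$ and may change between uses. We let $n\to\infty$ with all other parameters fixed, and "whp" means with probability $1-o(1)$. Inner products and norms of vectors on vertices or directed edges are *averages*, and $\|\cdot\|=\|\cdot\|_2$. The *density* of a set is the fraction of coordinates it occupies. Each vertex carries an independent uniform ordering of its edges, which we regard as part of the graph.

### 3.1 Belief propagation on the tree

Put $\beta=\sup|f|$. Direct calculation gives
$$|f'|\le|\lambda|,\qquad |f'(h)|\asymp1-\tanh^2h,\qquad |(\log|f'|)'(h)|\le2\min(1,|h|).$$
A *chain* is a map $\psi(h)=f(g_k+f(\cdots f(g_1+f(h))))$. Any two inputs are within $2\beta|\lambda|^j$ of each other after $j+1$ applications of $f$. Hence, uniformly over chains,
$$|\psi'(h)|\asymp\|\psi'\|_\infty|f'(h)|.\tag{1}$$

For the analysis only, we allow a *survey* $S_v=s\sigma_v+\mathsf B_v(s)$ of strength $s\ge0$, where the $\mathsf B_v$ are independent Brownian motions. For $e=(u\to v)$, write $e'\prec e$ if $e'=(x\to u)$ with $x\ne v$. Define
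$$(Bx)_e=\sum_{e'\prec e}x_{e'},\qquad F(y)_e=f(S_u+(By)_e).$$

The local limit of $G$ is the Galton–Watson tree with $\mathrm{Poi}(d)$ offspring, in which adjacent labels have correlation $\lambda$. Its generation sizes satisfy $\Pr(Z_j>xd^j)\le Ce^{-cx}$.

Let $T_e$ be the subtree on $u$'s side of $e$. Let $m_e^{(R)}$ be the posterior mean of $\sigma_u$ given the shape of $T_e$, its survey and its labels at depth $R$. This reverse martingale converges to a limit $m_e=\tanh h_e$. Put
$$y_e=f(h_e),\qquad\omega_e=f'(h_e),\qquad H_v=S_v+\sum_xy_{x\to v},\qquad m_v=\tanh H_v .$$
Then $y=F(y)$, the derivative of $F$ at $y$ is $\mathcal B=\operatorname{diag}(\omega)B$, and $H_v$ has the law of $h_e$. The quantity $\mathbb Em^2$ is nondecreasing in $s$ and is an infimum of continuous functions of $s$. Hence $m^{(R)}$ converges in $L^2$ to the survey-free $m$ as $R\to\infty$ and $s\to0$.

### 3.2 From the tree to the graph

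**Fact 3.1** ([BLM15, Proposition 36]). *The empirical law of labeled neighborhoods of any fixed radius converges in probability to the law on the tree, as do all moments of their sizes.*

Let $y^*$ be the messages on $G$ computed from the true labels at depth $R_n$, where $R_n\to\infty$ slowly. Define $h^*,H^*,m^*,\omega,\mathcal B$ on $G$ from $y^*$. Fact 3.1 remains true with these quantities attached, and $\|F(y^*)-y^*\|=o(1)$.

**Fact 3.2.** *(i)* [YP22, Theorem 1] *Suppose the depth-$R$ labels of the tree are seen through a fixed nontrivial symmetric channel, or that they are unseen and $s>0$. Then the posterior mean of the root converges in law to $m$ as $R\to\infty$.*

*(ii)* [MNS15, MNS16] *Given $G$, $S$ and all labels at distance at least $R$ from $v$, the posterior mean of $\sigma_v$ is $m_v^{(R)}+o(1)$ in probability.*

The convergence in (i) holds in $L^2$, because that posterior mean is a conditional expectation of $m^{(R)}$. We use three consequences.

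- For $s>0$, the vector $y^*$ is within $o(1)$ of a function of $(G,S)$, and $\|\mathbb E[\sigma\mid G,S]-m^*\|=o(1)$.
- By (ii), the residuals $\sigma_v-m_v^{(R)}$ at distant vertices are asymptotically uncorrelated given $G$. So for every $x\in[-1,1]^n$ computed from $G$ and independent coins,
$$\langle x,\sigma-m^*\rangle\to0\quad\text{in probability}.\tag{2}$$
- At $s=0$ we have $\mathrm{OPT}=\mathbb E|m|>0$ and $\mathrm{MMSE}=1-\mathbb Em^2$.

Vectors on $G'$ are always restricted to $G$, with zeros on deleted edges.

**Lemma 3.3 (Initialization).** *Let $s=0$. For every $\varepsilon>0$ there are $\eta_0>0$ and a nearly-linear-time algorithm which, against every $\eta_0$-adversary, whp outputs messages in $[-\beta,\beta]$ within $\varepsilon$ of $y^*$ or of $-y^*$.*

*Proof.* Let $W_e^{(\ell)}$ be $(d\lambda)^{-\ell}$ times the sum of the labels $\ell$ nonbacktracking steps behind $e$. Theorem 5.1 and Lemma 4.3 of [HHMRS26] recover the direction of $\pm W^{(\ell)}$ in nearly-linear time, to any prescribed accuracy, when $\eta_0$ is small and $\ell$ is large.

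On the tree, $W^{(\ell)}$ converges in $L^2$ to a variable $W$, and $\sigma_u\mapsto W_e$ is a nontrivial symmetric channel. By Fact 3.2(i), there are $k$ and a bounded odd function $\psi$ with $\|F^k(\psi(W))-y\|<\varepsilon/2$. By approximation we may take $\psi$ Lipschitz. Apply $F^k\circ\psi$ on $G'$ to the rescaled estimate. This map is local and Lipschitz, so Fact 3.1 gives the claim. ∎

## 4 Stability on the tree

In this section and the next, $s\le s_0$ for a small constant $s_0$, and all constants are uniform in $s$.

At each inner vertex of a path, add the survey to the messages entering from off the path. These sums define two chains, one for each direction. Let $\tau$ be the larger of their Lipschitz constants. Then $\tau\le|\lambda|^{\text{length}}$, and $\tau$ is submultiplicative under concatenation. It also bounds the product of the $|\omega_e|$ along the path in either direction. Write $o$ for the root and $|v|$ for depth.

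**Lemma 4.1 (Influences decay).** *There is $\theta<1$ such that for all $k$ and $R$,*
$$\mathbb E\exp\Big(c\,\theta^{-k}\sum_{|v|=k}\tau(o,v)^2\Big)\le2,\qquad\mathbb E(m^{(R)}-m)^2\le C\theta^R .$$

**Lemma 4.2 (Local perturbations decay).** *There are a positive even polynomial $\bar\Theta$ and polynomials $p_0,\dots,p_{k_0}$, each even or odd, with bounded degrees and coefficients, such that the following holds. Put*
$$\Pi x=\sum_ip_i(y)\,\mathbb E[\bar\Theta(y)p_i(y)x],\qquad A=(I-\Pi)\mathcal B .$$
*If $\ell_e$ depends only on the labeled radius-$R$ neighborhood of $e$ and its survey, with $R\geq1$, then $\|A^j\ell\|\le C^Re^{-cj}\|\ell\|_\infty$.*

Call $e$ *alive* if $T_e$ is infinite. When $s=0$, every other edge has $h_e=0$.

**Lemma 4.3 (Densities).** *Let $s=0$, and let $\mu_\pm$ be the law of $y_{u\to v}$ given that the edge is alive and $\sigma_v=\pm1$.*

*(a) The laws $\mu_\pm$ have bounded densities, and $\mu_\pm^{*j_0}\ge c$ on $[-\beta-1,\beta+1]$ for some $j_0\ge2$.*

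*(b) On the alive event, $h$ has a bounded density $g$. For $D\ge1$ and $|a-a'|\le1$,*
$$g(a)\le CD^{j_0}g(a')+C\Pr(\mathrm{Poi}(d)>D).$$

### 4.1 Proof of Lemma 4.1

Put $a_k=\mathbb E\sum_{|v|=k}\tau(o,v)^2$.

*Step 1: $a_k\to0$ when $s=0$.* For an even convex function $\varphi$, define
$$\mathcal D\varphi(x)=d\,\mathbb E\big[(1+\lambda xm)\varphi(x_1)\big],\qquad x_1=\frac{m+\lambda x}{1+\lambda xm}.$$
Differentiating twice gives $(\mathcal D\varphi)''(x)=d\,\mathbb E[(1+\lambda xm)(\partial_xx_1)^2\varphi''(x_1)]$. So $\varphi_k=\mathcal D^k(x^2)$ satisfies
$$\varphi_k''(x)=2d^k\,\mathbb E(\partial_xx_k)^2.\tag{3}$$
Here $x_k$ is the posterior mean at the top of a path of length $k$ whose bottom label has mean $x$, with a fresh tree attached to every other vertex.

By (1), $|\partial_xx_k|$ is comparable to $1-x_k^2$ times the Lipschitz constant of the upward chain. Given the chain, $1-x_k^2\ge c$ with probability at least $c$. The law of the chain changes by a bounded factor with $x$, and is reversible at $x=0$. Therefore $\varphi_k''\asymp a_k$ on $[-1,1]$, and $D_k:=\mathbb E[m\varphi_k'(m)]\asymp a_k$.

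The stringy tree lemma [EKPS00] says that passing each child's input through an independent binary symmetric channel is at least as informative as passing the root through one such channel. Differentiate this comparison of $\mathbb E\varphi$ at the noiseless channel, and use the Mecke formula for the Poisson process of children. This gives
$$\mathbb E[m(\mathcal D\varphi)'(m)]\le\mathbb E[m\varphi'(m)].\tag{4}$$
The comparison holds for each number of children separately. For $\varphi=x^2$ and two children with $a=\lambda^2m_1^2>0$ and $b=\lambda^2m_2^2>0$, it reads
$$\frac{a(1-b)^2+b(1-a)^2}{(1-ab)^2}<\frac{a(1-b)+b(1-a)}{1-ab}.$$
Hence $D_1<D_0$. Applying (4) to the convex function $\varphi_k-ca_kx^2$ gives $D_k-D_{k+1}\ge ca_k(D_0-D_1)\ge c'D_k$. Thus $a_k\to0$.

Fix a large $k$, and then choose $s_0$ so that $a_k$ remains small for $s\le s_0$. In particular $a_k\le1/8$ and $\lambda^{2k}\le1/2$.

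*Step 2: tails.* Let $X_j=2^j\sum_{|v|=jk}\tau(o,v)^2$. Then $X_j\le\sum_{|v|=k}2\tau(o,v)^2X_{j-1}(v)$. The weights $2\tau^2$ are at most $1$. The copies $X_{j-1}(v)$ are independent, and each is independent of its own weight.

Put $Y_v=e^{cX_{j-1}(v)}-1$. By convexity, $e^{cX_j}\le\prod_v(1+2\tau(o,v)^2Y_v)$. Expand the product and drop the weights from all terms of degree at least two. For $\xi_j=\mathbb Ee^{cX_j}-1$ this gives
$$\xi_j\le\xi_{j-1}/4+C\xi_{j-1}^2$$
as long as $\xi_{j-1}\le1$. So $\xi_j\le\xi_0$ when $c$ is small. The sum at depth $jk+i$ with $i<k$ is at most $2^{-j}$ times a sum of $Z_i$ independent copies of $X_j$. This proves the first claim.

*Step 3: convergence.* Let $q_R=\mathbb E(m^{(R)})^2-\mathbb Em^2=\mathbb E(m^{(R)}-m)^2$. At depth $k$, replace the observations giving $m^{(R)}$ by those giving $m$, one vertex at a time.

The second moment at the root is the expectation of a convex function of the posterior mean at the vertex $v$ being changed. As in (3), the second derivative of this function is at most $C\,\mathbb E\tau(o,v)^2$, with $\tau$ computed from the current mixture of messages. These messages converge as $R\to\infty$ and $s\to0$. Since $m$ is a conditional expectation of $m^{(R)}$, Taylor's theorem gives $q_{R+k}\le Ca_kq_R\le q_R/2$ for large $R$ and small $s_0$. ∎

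### 4.2 Proof of Lemma 4.2

After $R+2$ steps, the iterate at $e$ is a function of the labeled tree $T_e$ alone, and up to that time its norm is at most $C^R\|\ell\|_\infty$. So it suffices to show $\|A^jx\|\le Ce^{-cj}\|x\|$ for functions $x$ of $T_e$.

*A weighted norm.* For a function $\Theta$ of a message and its sender's label, put
$$\mathcal T\Theta(y',\sigma')=d\,\mathbb E\big[(1+\lambda\sigma'\sigma_u)f'(h_e+y')^2\,\Theta(f(h_e+y'),\sigma_u)\big].$$
The Mecke formula gives $\mathbb E[\Theta\omega^2Bx]=\mathbb E[(\mathcal T\Theta)x]$. Also $\mathcal T^k1\le a_k\le1/8$. Hence $\Theta=\sum_{j<k}\mathcal T^j1$ is Lipschitz, is bounded above and below, and satisfies $\mathcal T\Theta\le\rho\Theta$ for some $\rho<1$.

After adding a small even function of $y$ to $\Theta$, we may assume that $\bar\Theta=\mathbb E[\Theta\mid y]$ is a polynomial. Put $\|x\|_*^2=\mathbb E\,\Theta x^2$, and let $p_i$ be the orthonormal polynomials in $y$ for this norm. They exist by Lemma 4.3. For each fixed degree their coefficients are bounded for small $s$, by continuity.

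*Dependence on the label.* Let $\mathcal G$ be generated by the unlabeled tree $T_e$, its survey and its messages toward $u$. Set
$$b(x)=\frac{\omega_e}{1-m_e^2}\operatorname{Cov}(x,\sigma_u\mid\mathcal G).$$
The prefactor has absolute value of order one. Given $\mathcal G$, the labels form a Markov chain. The conditional mean of the label at the tail of $e'\prec e$ is affine in $\sigma_u$, with slope $\omega_{e'}$. It follows that $b(\mathcal Bx)=\omega^2Bb(x)$. Since $b(\Pi x)=0$, the inequality $\mathcal T\Theta\le\rho\Theta$ gives
$$\|b(A^jx)\|_1\le C\rho^j\|x\|.\tag{5}$$
Moreover, for every bounded function $\kappa(y,\sigma_u)$,
$$\mathbb E[\kappa x]=\mathbb E\big[\mathbb E[\kappa\mid y]\,x\big]+O(\|b(x)\|_1).\tag{6}$$

*One step.* Suppose $\Pi x=0$. Separating equal and distinct children gives
$$\|\mathcal Bx\|_*^2=\mathbb E[(\mathcal T\Theta)x^2]+\mathbb E[\kappa(y,\sigma,y',\sigma')xx'],$$
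where $\kappa$ is Lipschitz and the primed variables are an independent copy. By (6), we may average $\kappa$ over both labels at a cost of $O(\|b(x)\|_1\|x\|)$.

The averaged kernel is uniformly approximated by $\bar\Theta(y)\bar\Theta(y')$ times a polynomial of degree $k_0$. This approximation contributes zero, because $\Pi x=0$. So for large $k_0$ the averaged kernel contributes at most $\frac{1-\rho}2\|x\|_*^2$.

By (6) again, $\Pi$ differs from an orthogonal projection for $\|\cdot\|_*$ by $O(\|b(\cdot)\|_1)$. Thus $\|Ax\|_*\le\rho'\|x\|_*+C\|b(x)\|_1$ with $\rho'<1$. Since $\Pi A=0$, we can iterate this bound, and (5) finishes the proof. ∎

### 4.3 Proof of Lemma 4.3

Let $q$ be the survival probability. Given the label, $h$ is a sum of $\mathrm{Poi}(dq)$ independent draws from $\mu_\pm$. Both laws are within constant factors of the even law $\mu=(\mu_++\mu_-)/2$.

An alive edge has exactly one alive predecessor with probability $d_*=d(1-q)$. From $d_*e^{-d_*}=de^{-d}$ we get $d_*<1/d<\lambda^2$. Given the label and survival, $h$ is not constant, since it is not identically zero and $|f(h)|<|h|$ for $h\neq0$.

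*Step 1: $\hat\mu_\pm(\xi)\to0$ as $|\xi|\to\infty$.* Consider $\psi(h_e)$ for a chain $\psi$ and an alive edge whose sender's label is known. To *descend*, reveal the children and their labels, and all their subtrees except the first alive one. This extends the chain, and multiplies $\|\psi'\|_\infty$ by a factor between $ce^{-2\beta\deg}$ and $|\lambda|$. If we descend until $\|\psi'\|_\infty$ falls below a given level, the logarithm of the overshoot is therefore uniformly tight.

When $|\xi|\,\|\psi'\|_\infty$ is a small constant, (1) shows that the phase $\xi\psi(h)$ has range at most $1$ and variance bounded below. By descending to that level, we get
$$|\mathbb Ee^{i\xi\psi(h)}|\le1-c\quad\text{whenever }|\xi|\,\|\psi'\|_\infty\ge1 .$$

Now reveal $k$ generations, their labels, and which $M$ edges at depth $k$ are alive. Below each of these, descend until $\|\psi_i'\|_\infty\le|\xi|^{-2/3}$. The top message $y$ is a smooth function of the $M$ messages, with partial derivatives $\partial_i$ bounded away from zero. Thus
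$$\xi y=\text{const}+\sum_i\xi\,\partial_i\,\psi_i(h_i)+O(|\xi|^{-1/3}),$$
with independent $h_i$ and with constants depending on the revealed generations. Hence $\limsup|\hat\mu_\pm(\xi)|\le\mathbb E(1-c)^M$, which tends to zero as $k\to\infty$.

*Step 2: a bounded density.* Follow the alive edges down to their first branching. This writes $\mu$ as a mixture, over $j\ge0$ and $N\ge2$, of the images of $\mu_\pm^{*N}$ under the iterate $f^{\circ(j+1)}$. The weights are at most $Cd_*^jd^N/N!$. On $[-N\beta,N\beta]$, the derivative of this iterate is at least $c|\lambda|^je^{-2\beta N}$ in absolute value.

For a law $\nu$, let $E_r(\nu)^2=\int|\hat\nu(\xi)|^2e^{-r^2\xi^2}d\xi$. This is comparable to $r^{-1}\Pr(|a-a'|\le r)$ for independent $a,a'\sim\nu$. A monotone map whose derivative has absolute value at least $\delta\le1$ therefore increases $E_r$ by a factor at most $C\delta^{-1/2}$. Summing over the mixture gives
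$$E_r(\mu_+)\le C\sup_{N\ge2}E_r(\mu_+^{*N}).$$
By Step 1, the right side is at most $\frac12E_r(\mu_+)+C$. Letting $r\to0$ shows that $\mu_\pm\in L^2$.

So the laws $\mu_\pm^{*N}$ with $N\ge2$ have uniformly bounded densities. Since $d_*<|\lambda|$, the same mixture now gives $\mu$ a bounded density. Finally, $\mu*\mu$ is continuous and positive at $0$, which yields $j_0$.

*Step 3: part (b).* Removing one summand from $h$ gives $g(a)\le C\Pr(|h-a|\le\beta)$. Adding $j_0$ summands to a sum of at most $D$ terms gives
$$g(a')\ge cD^{-j_0}\big(\Pr(|h-a|\le\beta)-\Pr(\mathrm{Poi}(d)>D)\big).\qquad∎$$

## 5 Normalized BP contracts

Let $\Psi_i(a)=\int_0^a\bar\Theta p_i$ and $c_i=\mathbb E\Psi_i(y)$. One round of Algorithm 1 on $G$ is $\Phi=\mathcal N\circ F$, where
$$\mathcal N(z)=z-\sum_ip_i(z)\big(\langle\Psi_i(z),1\rangle-c_i\big).$$
The entries of $\Phi$ are bounded by a constant, $\|\Phi(y^*)-y^*\|=o(1)$, and $\Phi$ is odd when $s=0$. On $G$, define $\Pi$ and $A$ using $y^*$ and empirical averages. A *bounded* vector is one whose entries are $O(1)$.

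Let $t$ be large and put $Q=e^{c_0t}$, for a small constant $c_0$. An edge is *good* if:

- its endpoints have degree at most $Q$, and start at most $(2d)^t$ nonbacktracking walks of length at most $t$;
- for both orientations $e$ and all $j\le t$, the sum of $\prod_{i=1}^j\omega_{e_i}^2$ over paths $e_0\prec\dots\prec e_j$ that begin or end with $e$ is at most $Q\theta^j$.

An edge is *bad* if it is not good or lies on a cycle of length at most $30t$. By Lemma 4.1, the bad edges whp have density at most $\delta_t=\exp(-Q^{1/4})$.

**Theorem 5.1 (Contraction).** *There are constants $k,C_*,t_0$ such that for each $t\ge t_0$, with $T=kt$ and $\varepsilon_t=e^{-C_*t}$, the following holds whp.*

*Let $y_j$ be any bounded vectors with $\|y_j-y^*\|\le\varepsilon_t$. Let $X_j$ be sets of density at most $\varepsilon_t$ that contain all bad edges and all edges where $|B(y_j-y^*)|>1/t$. Suppose that bounded vectors $r_j$ satisfy*
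$$r_{j+1}=1_{X_j^c}\big(\Phi(y_j+r_j)-\Phi(y_j)\big)+g_j .\tag{7}$$
*If $\delta_t^{1/8}\le\rho\le\varepsilon_t$, $\|r_0\|\le\rho$ and $\|g_j\|\le\varepsilon_t\rho$, then $\|r_T\|\le\rho/2$, and $\|r_j\|\le\rho/\varepsilon_t$ for $j\le T$.*

We state two lemmas, deduce the theorem, and then prove the lemmas. In both, $K=e^{C_1t}$ for a large constant $C_1$, and $c$ does not depend on $C_1$.

**Lemma 5.2 (Sparse perturbations).** *The following holds whp. Let $b_0$ be supported on a set of density at most $K^{-2}$ containing no bad edge. Suppose each $b_{j+1}(e)$ is either zero or equal to*
$$f\big(h_j(e)+(Bb_j)_e\big)-f(h_j(e)),$$
*where in the second case $e$ is not bad and $|h_j(e)-h_e^*|\le2/t$. Then $\|b_t\|\le e^{-ct}\|b_0\|$.*

The depth-$R$ *type* of a directed edge consists of the depth-$R$ trees of nonbacktracking walks on its two sides. These trees carry the labels, the orderings, and the survey rounded to a sufficiently fine grid that depends only on $t$.

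**Lemma 5.3 (Flat perturbations).** *There is $C_2=C_2(C_1)$ such that the following holds whp. For every $x$ with $\|x\|\le1$ and $\|x\|_\infty\le K$, there is a function $\ell$ of the depth-$C_2t$ type with $\|\ell\|_\infty\le K$ and $\|A^t(x-\ell)\|\le e^{-ct}$.*

We also need a crude bound. Put $\bar Bx=Bx+\langle Bx,1\rangle1$. Entrywise, $|\Phi(y')-\Phi(y)|\le C\bar B|y'-y|$ and $|Ax|\le C\bar B|x|$. For fixed $t'\ge t$, whp every $j\le t'$ and every $x$ satisfy
$$\|\bar B^j1\|_8\le C^j,\qquad\|\bar B^jx\|\le C^{t'}\|x\|+\delta_t\|x\|_4 .\tag{8}$$
Indeed, $\|B^jx\|^2\le\langle x^2,(B^\top)^jB^j1\rangle$, and the last vector exceeds $C^{t'}$ only on a set of doubly exponentially small density. The rank-one terms are bounded by moments of walk counts.

*Proof of Theorem 5.1.* We choose $C_1,C_2,k,C_*$ in this order. Call a vector *negligible* if its norm is at most $e^{O(T)}\varepsilon_t^{1/4}\rho$, with the implicit constant independent of $C_*$. By (8), the $g_j$ have a negligible effect, so we assume they vanish. The bound for intermediate $j$ also follows from (8).

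Let $\rho_i=(3e^{-ct})^i\rho$. We show by induction that
$$r_{it}=\sum_{i'<i}A^{(i-i')t}\ell_{i'}+r^{(i)},\qquad\|r^{(i)}\|\le\rho_i,\quad\|\ell_{i'}\|_\infty\le K\rho_{i'},\tag{9}$$
where each $\ell_{i'}$ is a function of the type.

Given (9), count time from $it$. Split $r^{(i)}=x+b_0$, where $b_0$ holds the entries of absolute value above $K\rho_i$. Its support has density at most $K^{-2}$. Its entries on bad edges are negligible, and we discard them.

Let $a_0$ be $x$ plus the sum in (9), and let $a_j=A^ja_0$. By (8), $\|a_j\|_4$ and $\|Ba_j\|_4$ are at most $e^{O(T)}\rho$. Define $b_{j+1}$ to be zero on $X_j\cup\{|Ba_j|>1/t\}$, and elsewhere put
$$b_{j+1}=F(y_j+a_j+b_j)-F(y_j+a_j).$$
Then $a_j+b_j$ solves (7) up to the following four errors.

1. The vector $F(y_j+a_j)-F(y_j)-\mathcal Ba_j$ is entrywise at most $C|Ba_j|\big(|Ba_j|+\min\{1,|B(y_j-y^*)|\}\big)$. It is negligible by Hölder's inequality.
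2. Replacing $\mathcal N(z')-\mathcal N(z)$ by $(I-\Pi)(z'-z)$ costs $C(\|z-y^*\|+\|z'-y^*\|+o(1))\|z'-z\|$. This is negligible.
3. The restriction of $a_{j+1}$ to $X_j$ is negligible. So is any bounded vector on $\{|Ba_j|>1/t\}$, a set of density at most $e^{O(T)}\rho^4$.
4. Applying $\Pi$ to the increment caused by $b_j$ gives a vector of norm at most $C\langle1,B^{j+1}|b_0|\rangle\le C^t\|b_0\|_{4/3}\le C^tK^{-1/2}\rho_i$.

By (8) with $t'=t$, we get $\|r_{(i+1)t}-a_t-b_t\|\le e^{-ct}\rho_i$ once $C_1$ and $C_*$ are large. Lemma 5.2 bounds $b_t$, and Lemma 5.3 replaces $A^tx$ by $A^t\ell_i$. This proves (9).

Lemma 4.2 holds on $G$ up to $o(1)$, uniformly over bounded functions of the type, because finitely many types cover almost all edges. Hence
$$\|r_T\|\le\rho_k+kKC^{C_2t}e^{-c'kt}\rho,$$
which is at most $\rho/4$ for large $k$. ∎

### 5.1 Sparse perturbations

*Proof of Lemma 5.2.* We first work on a forest of good edges, with each tree rooted. The weights $|f'(h_j)|$ are at most $\bar\omega=e^{4/t}|\omega|$.

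A nonbacktracking path first goes up and then goes down. With weights $\bar\omega$, the matrix moving $j\le t$ steps up has rows with disjoint supports. The matrix moving $j$ steps down has columns with disjoint supports. By goodness, both have norm at most $CQ^{1/2}\theta^{j/2}$. The turn has norm at most $Q$. In particular,
$$\|\mathcal B^j\|_{\rm op}\le Q^3\theta^{j/2}\quad(j\le t)\quad\text{on every forest of good edges.}\tag{10}$$

*Upward edges.* On these edges define
$$u_0=|b_0|,\quad u_{j+1}=\bar\omega Bu_j,\qquad v_0=0,\quad v_{j+1}=|\lambda|Bv_j+(Bu_j)^2 .$$
Since $|f(h+x+x')-f(h)|\le|f'(h)||x|+x^2+|\lambda||x'|$, we have $|b_j|\le u_j+v_j$. As $|b_j|\le2\beta$ for $j\ge1$, this gives $b_j^2\le2u_j^2+Cv_j$.

An upward edge precedes at most one upward edge. So $\|v_{j+1}\|_1\le|\lambda|\|v_j\|_1+\|Bu_j\|^2$. The upward part of $b_j$ therefore has norm at most $Q^Ce^{-cj}\|b_0\|$.

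*Downward edges.* Along a downward path, each step receives the previous value and an input from upward edges. We treat all of $Bb_0$ as the input at the first step. Turn the inputs on one at a time, starting with the earliest.

After the step at which an input enters, the values are at most $2\beta$ and shrink geometrically. So the effect of that input is at most $C$ times its size, times the product of $\bar\omega$ over the later steps. The bound on the downward matrix now gives $\|b_t\|\le Q^Ce^{-ct}\|b_0\|$. This suffices when $c_0$ is small.

*From forests to $G$.* Let $G_0$ consist of the edges reachable from the support of $b_0$ in at most $t$ steps, without using bad edges. It has at most $C(2d)^tK^{-2}n$ vertices.

Put $L=30t$. The expected number of sets of $i$ vertices spanning at least $(1+1/L)i$ edges is at most $(C(i/n)^{1/L})^i$. Whp there is no such set with $i\le e^{-CL}n$. For large $C_1$, there is therefore none in $G_0$.

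Consider a subgraph of $G_0$ with $i$ vertices and minimum degree at least two. If a component is a cycle, its length exceeds $L$. Otherwise, suppressing the vertices of degree two leaves fewer than $3i/L$ edges. In both cases there is a path of $10t$ edges whose inner vertices have degree two.

By induction, there are edge sets $Y_1,Y_2$ at distance more than $2t$ in $G_0$ such that $G_0-Y_1$ and $G_0-Y_2$ are forests. In the inductive step we remove a vertex of degree at most one if possible. Otherwise we remove such a path, and put its $3t$-th edge in $Y_1$ and its $7t$-th edge in $Y_2$.

Each value $b_t(e)$ depends only on edges within $t$ steps of $e$, and these all lie in one of the two forests. Adding the two forest bounds proves the lemma. ∎

### 5.2 Flat perturbations

The next lemma transfers a positivity statement from trees to $G$.

**Lemma 5.4 (No flat outliers).** *Suppose a local rule gives each vertex a space of dimension at most $\Lambda$, where $\Lambda\geq2$, and defines symmetric block matrices $\mathcal H$ and $\tilde\Sigma$. Assume that:*

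- *their blocks on the endpoints of an edge are determined by its depth-$R'$ type;*
- *the off-diagonal blocks of $\mathcal H$ are supported on a subgraph of maximum degree at most $\Lambda$;*
- *on every tree, $\Lambda^{-1}\preceq\mathcal H\preceq\Lambda$ and $\|\tilde\Sigma-\mathcal H^{-1}\|_{\rm op}\le\iota\le\Lambda^{-C}$.*

*Then the following holds whp. If $X=(X_v)$ has entries in $[-1,1]$, and $X_u$ sums to zero over the edges $u\to v$ of each type, then $X^\top\mathcal HX\ge-\Lambda^C\sqrt\iota\,n$.*

*Proof of Lemma 5.3.* Let $\ell$ be the average of $x$ over each depth-$C_2t$ type, and put $x^\circ=x-\ell$.

By Lemma 4.1, the vectors $(\mathcal B^\top)^j(\bar\Theta p_i)(y^*)$ for $j\le t$ are within $C^te^{-cC_2t}$ of functions of the type. Since $x^\circ$ is orthogonal to such functions, the vectors $\Pi\mathcal B^jx^\circ$ are uniformly small. By (8), for large $C_2$, it suffices to bound $\mathcal B^tx^\circ$.

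Compute weights $\hat\omega$ from the labels at depth $R_1$ and the rounded survey. Let $\hat{\mathcal B}$ be $\operatorname{diag}(\hat\omega)B$, restricted to the edges that are good for $\hat\omega$. By Lemma 4.1 and Hölder's inequality,
$$\|\mathcal B^tx^\circ-\hat{\mathcal B}^tx^\circ\|\le KC^t(e^{-cR_1}+\delta_t)^{1/4}\le e^{-t}$$
for a suitable $R_1=O(t)$. On every tree, $\hat{\mathcal B}$ satisfies (10). Put $\gamma=Q^3\theta^{t/2}$.

Consider tuples $X=(X^0,\dots,X^t)$ of vectors on the retained edges, with each entry stored at the head of its edge. Define
$$(\mathcal LX)^0=X^0,\qquad(\mathcal LX)^j=\frac{tQ^3}\gamma\big(X^j-\hat{\mathcal B}X^{j-1}\big),$$
and let $\mathcal H$ be the matrix of the quadratic form $|\mathcal LX|^2-\gamma^{-1}|X^t|^2$, with Euclidean norms. It couples only adjacent vertices.

On a tree, (10) gives $|X^t|\le2\gamma|\mathcal LX|$. So $\mathcal H=\mathcal L^\top(I-M)\mathcal L$, where $\|M\|_{\rm op}\le4\gamma$ and $M$ has range $O(t)$. Thus we can take $\Lambda=e^{O(t)}$. Let
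$$\tilde\Sigma=\mathcal L^{-1}\sum_{i\le i_0}M^i\,\mathcal L^{-\top}.$$
A constant $i_0$ achieves $\iota=e^{-C't}$ for any prescribed $C'$, with $R'=O(t)$.

Take $X^j=\hat{\mathcal B}^jx^\circ$, whose entries are at most $KC^t$. Each sum in the hypothesis of Lemma 5.4 is the inner product of $x^\circ$ with a function of a type of depth $O(t)$. It therefore vanishes for large $C_2$. For large $C'$, the lemma gives $\|x^\circ\|^2-\gamma^{-1}\|\hat{\mathcal B}^tx^\circ\|^2\ge-1$. Hence $\|\hat{\mathcal B}^tx^\circ\|^2\le2\gamma$. ∎

*Proof of Lemma 5.4.* *Conditioning.* Replace each edge of probability $p$ by a Poisson number of edges with mean $p/(1-p)$, and add loops with half the corresponding mean. This multigraph is simple with probability bounded below, and conditioned on being simple it is $G$.

In this model, a pairing of ordered half-edges has probability proportional to
$$\prod_v\frac1{\deg(v)!}\prod_{\text{edges}}(\text{mean of the edge}).\tag{11}$$
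Condition on the labels, the survey and the type of every half-edge. Re-pairing half-edges of mutually reversed types changes no type, by induction on depth. So the pairing is uniform among those that respect the types.

*A first moment.* Let $\pi_v$ and $\pi_{uv}$ be the centered Gaussian densities whose covariances are the corresponding principal blocks of $\tilde\Sigma$. Put $\pi=\prod_v\pi_v$. On the edges supporting $\mathcal H$, put $k_{uv}=\pi_{uv}/(\pi_u\pi_v)$.

Keep finitely many types of positive limiting frequency, covering all but an $\iota$ fraction of edges. For these types let $\hat k$ be a finite step function that is within a factor $e^\iota$ of $k$ on a very large box, and equals $1$ outside it. For all other edges put $\hat k=1$.

For $Z=(Z_v)$, let $\bar k_e(Z)$ be the average of $\hat k(Z_u,Z_v)$ over *all* pairs of half-edges having the two types of $e$. Set
$$U(Z)=\prod_{e=uv}\hat k_e(Z_u,Z_v)/\bar k_e(Z).$$
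If the ends of the edges were sampled with replacement, $U(Z)$ would have mean $1$. With probability $n^{-O(1)}$, each cell of the step functions is sampled the correct number of times. Conditioned on this, $U$ has its law under the uniform pairing. Hence $\mathbb EU(Z)\le n^{O(1)}$, and whp
$$\int U\,d\pi\le e^{o(n)}.\tag{12}$$
This event does not involve $X$.

*Two identities.* Let $\Sigma_v$ and $\Sigma_{uv}$ be the principal blocks of $\mathcal H^{-1}$ on the universal cover of $G$. The Markov factorization of a Gaussian on a tree gives
$$\mathcal H=\sum_v\Sigma_v^{-1}+\sum_{uv}\big(\Sigma_{uv}^{-1}-\Sigma_u^{-1}-\Sigma_v^{-1}\big).\tag{13}$$
For an infinite tree this follows by exhaustion.

On $G$, let $\Gamma=\max(\mathcal H,1/\Lambda)^{-1}$. Approximate this function of $\mathcal H$ by polynomials, and recall that $G$ has few short cycles. It follows that all but $o(n)$ vertex and edge blocks of $\Gamma$ are within $o(1)$ of those of $\Sigma$. Moreover,
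$$\log\det\Gamma=\sum_v\log\det\Sigma_v+\sum_{uv}\log\frac{\det\Sigma_{uv}}{\det\Sigma_u\det\Sigma_v}+o(n).\tag{14}$$
To see this, interpolate linearly from $I$ to $\Gamma^{-1}$ on the left, and from $I$ to $\mathcal H$ on the right. By (13) and $\mathcal H\Sigma=I$, the derivative of the right side is $-\sum_v\operatorname{tr}(\dot{\mathcal H}\Sigma)_{vv}$. By polynomial approximation, the left side has the same derivative up to $o(n)$.

*Testing the integral.* Let $\nu=N(aX,\Gamma)$ with $a=\iota^{1/4}$. By the Gibbs variational principle and (12),
$$\mathrm{KL}(\nu\|\pi)-\sum_e\mathbb E_\nu\log\hat k_e\ \ge\ -\sum_e\log\mathbb E_\nu\bar k_e-o(n).$$
Replacing $\hat k$ by $k$, and $\tilde\Sigma$ by $\Sigma$, changes the left side by at most $\Lambda^C\iota n$. By (13) and (14), the result is $\frac{a^2}2X^\top\mathcal HX+o(n)$.

Since $\Gamma$ has squared Frobenius norm $O(n)$, almost all pairs in $\bar k_e$ are asymptotically independent under $\nu$. Let $L$ be the density, relative to $\pi_u$, of the mixture of the laws $N(aX_u,\Sigma_u)$ over the half-edges of one type. Define $L'$ in the same way for the reversed type. The shifts average to zero, so $\|L-1\|_{L^2(\pi_u)}\le\Lambda^C(a^2+\iota)$, and likewise for $L'$. Therefore
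$$\mathbb E_\nu\bar k_e\le1+\mathbb E_{\pi_{uv}}[(L-1)(L'-1)]+O(\iota)\le1+\Lambda^C\iota .$$
Altogether, $a^2X^\top\mathcal HX\ge-\Lambda^C\iota n$. ∎

## 6 From contraction to accuracy

From now on $\eta$ is small, and $P$ denotes a factor of at most $\log^C(1/\eta)$ that may change between uses. Fix $t=\lceil C\log\log(1/\eta)\rceil$ so that $\delta_t\le\eta^{100}$. Then $T\le P$ and $1/\varepsilon_t\le P$. A time is *late* if it exceeds a suitable function of $\eta$.

**Corollary 6.1.** *The following hold whp.*

*(a) In the setting of Theorem 5.1, run for any number of steps, suppose $\|r_0\|\le\varepsilon_t$ and $\|g_j\|\le\varepsilon_t^2$. Then*
$$\|r_j\|\le P\Big(2^{-j/T}+\sum_{i<j}2^{-(j-i)/T}\|g_i\|\Big)+\eta^3 .$$

*(b) If bounded vectors satisfy $\|y_0-y^*\|\le\varepsilon_{t_0}$ and $\|y_{j+1}-\Phi(y_j)\|\le\gamma$, then $\|y_j-y^*\|\le P\gamma+2\eta^3$ at all late times.*

*Proof.* For (a), apply the theorem to successive blocks of $T$ steps. For (b), we may assume $\gamma\le\varepsilon_t^3$. For $t'=t_0,\dots,t-1$, use the theorem with the constant base $y^*$, and with $X_j$ the set of bad edges. Then $\|g_j\|\le\gamma+C\delta_{t'}^{1/2}$, so finitely many blocks reduce the error from $\varepsilon_{t'}$ to $\varepsilon_{t'+1}$. Finish with (a). ∎

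Except in the proof of Lemma 6.3, the reference messages $y^*$ now have $s=0$. Let $y_j$ be the iterates of Algorithm 1, initialized by Lemma 3.3 with accuracy $\varepsilon_{t_0}$. The iteration is odd, so we may assume that $y_0$ is near $+y^*$.

Call a vertex *touched* if it is an endpoint of an edit. The edges at touched vertices have density at most $P\eta$. On all other edges, a round on $G'$ equals $\Phi$ with each $c_i$ shifted by at most $P\eta$. So $r_j=y_j-y^*$ satisfies
$$\|r_j\|^2\le P\eta\quad\text{at all late times.}\tag{15}$$

We index each message by the half-edge through which it is sent. Let $J=\lceil CT\log(1/\eta)\rceil$. For each of $J$ steps, a *transcript* lists shifts of the $c_i$, and at most $P\eta n$ half-edges with values. All listed numbers are bounded multiples of $\eta^3$.

Given a graph and a starting vector, the *decoder* repeatedly applies the shifted $\Phi$ and overwrites the listed entries. There are at most $e^{\epsilon n}$ transcripts, where $\eta\le\epsilon\le P\eta$.

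**Lemma 6.2 (The run is compressible).** *Whp, for every late $j$, some transcript takes the decoder on $G$ from any bounded start within $\varepsilon_t/2$ of $y^*$ to within $P\eta^2$ of $y_j$. The same holds with $y^*$ in place of $y_j$.*

*Proof.* Use the $J$ steps before time $j$. At step $i$, list the shifts, the bad edges, the edges at touched vertices, and the edges where $|Br_i|>1/t$. Give the listed edges their rounded values from $y_{i+1}$. By (15), these edges have density at most $P\eta$.

The decoder's error $\tilde r_i$ then satisfies (7), with $\|g_i\|\le P\eta\|\tilde r_i\|+C\eta^3$. Corollary 6.1(a) bounds the error by $P\eta$ after $J/2$ steps, and then by $P\eta^2$ after $J$ steps. For $y^*$, use the constant trajectory. ∎

**Lemma 6.3 (Few bits barely move the posterior mean).** *Let $\zeta$ take at most $e^{P\eta n}$ values, and let $(G,\sigma,\zeta)$ be independent of the survey noise. For every sufficiently small fixed survey strength $s_->0$,*
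$$\mathbb E\big\|\mathbb E[\sigma\mid G,S,\zeta]-\mathbb E[\sigma\mid G,S]\big\|^2\le P\eta+o(1).$$

The *core* is what remains after $R_n$ rounds of deleting all edges at vertices of degree one. In the limit tree it consists of the edges that are alive in both directions. A *core vertex* has at least two core edges. Let $N_j(w,a)$ be the density of core vertices $v$ with
$$|H_v^*|\le w\qquad\text{and}\qquad\max_x|r_j(x\to v)|\ge a .$$

**Lemma 6.4 (The adversary cannot aim).** *Fix $\gamma>0$ and let $\eta$ be sufficiently small. For $w\ge\sqrt\eta$ and $0<a\le w$, whp $N_j(w,a)\le\eta^{1-3\gamma}w/a^2$ at all late times.*

Chebyshev's inequality and (15) give this bound without the factor $w$.

*Proof of Theorem 1.1.* Each round takes linear time. Put $\Delta=\hat m-m^*$. By (15), $\|\Delta\|^2\le P\eta$ whp.

Let $\zeta$ be the transcript for the final time, together with the rounded values of $\hat m$ at touched vertices. For small $s_-$, the pair $(G,S)$ determines $y^*$ and $m^*$ as accurately as we wish. By Lemma 6.2, $(G,S,\zeta)$ then determines $\hat m$ to within $P\eta^2$.

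Let $z=\chi(\hat m)-\chi(m^*)$, where $\chi$ is bounded and $\eta^{-1/2}$-Lipschitz. Replace $z$ by its decoded version, condition on $(G,S,\zeta)$, and apply Lemma 6.3. This gives
$$|\mathbb E\langle z,\sigma-m^*\rangle|\le P\sqrt\eta\,(\mathbb E\|z\|^2)^{1/2}+\eta+o(1).\tag{16}$$
Part (b) follows by taking $z=\Delta$ and expanding $\|\hat m-\sigma\|^2$.

For part (a), let $w=\eta^{2/5}$ and $\chi=\phi(\cdot/w)$. Deleting the core edges splits the limit tree into finite pieces. Their sizes have exponential tails, and each contains at most one core vertex. Discard pieces that have more than $P$ vertices, or contain a touched vertex or a vertex of degree above $P$. The discarded vertices have density at most $P\eta$.

At late times, the normalization moves each message by at most $P\sqrt\eta$. So in a remaining piece without a core vertex, $m^*=0$ and $|\hat m|\le P\sqrt\eta$. There $z=0$.

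Suppose instead that $v$ is at distance $i\ge0$ from the core vertex $v_0$ of its piece. With $j$ the final time, and up to $o(1)$,
$$m_v^*=\lambda^im_{v_0}^*,\qquad|\Delta_v|\le P|\lambda|^i\max_x|r_{j-i}(x\to v_0)|+P\sqrt\eta .$$
Among such vertices, for $w'\ge w$ and $a\le w'$,
$$\text{those with }|m^*|\le w'\text{ and }|\Delta|\ge a\text{ have density at most }\eta^{1-o(1)}w'/a^2 .\tag{17}$$
For $a\le P\sqrt\eta$, this follows from Lemma 4.3. For larger $a$, apply Lemma 6.4 at $v_0$, or apply (15) if $w'|\lambda|^{-i}\ge1/2$.

We always have $|z|\le\min(2,|\Delta|/w)$. When $|m^*|\ge4w$, a nonzero $z$ requires $|\Delta|\ge|m^*|/2$. Summing (17) over dyadic $w'$ and $a$, and using Lemma 4.3, gives
$$\|z\|^2\le\eta^{1-o(1)}/w,\qquad\langle|m^*|,|z|\rangle\le Cw^2+\eta^{1-o(1)} .$$
Also $\mathbb E\langle\chi(m^*),\sigma\rangle\to\mathbb E[m\chi(m)]\ge\mathrm{OPT}-Cw^2$, by Lemma 4.3. Combining these bounds with (16),
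$$\mathbb E\,\mathrm{ov}(\hat\sigma)\ge\mathrm{OPT}-Cw^2-\eta^{1-o(1)}w^{-1/2}-o(1)\ge\mathrm{OPT}-\eta^{4/5-o(1)}-o(1).\qquad∎$$

### 6.1 Proof of Lemma 6.3

Regard the survey as a process $S_s$ for $s\ge s_-$. Put
$$M_s(S_s)=\mathbb E[\sigma\mid G,S_s],\qquad\tilde M_s=\mathbb E[\sigma\mid G,S_s,\zeta],\qquad I(s)^2=\mathbb E\|\tilde M_s-M_s(S_s)\|^2 .$$
By Girsanov's theorem, $\frac n2\int I(s)^2ds$ is the conditional mutual information between $\zeta$ and the survey process. Hence $\int I(s)^2ds\le P\eta$.

In the filtration of $(G,S,\zeta)$ we have $dS=\tilde M_s\,ds+d\tilde{\mathsf B}$, for a Brownian motion $\tilde{\mathsf B}$. Define a second survey by
$$S'_{s_-}=S_{s_-},\qquad dS'=M_s(S'_s)\,ds+d\tilde{\mathsf B}.$$
Then $(G,S')$ has the law of $(G,S)$. Both $\tilde M_s$ and $M_s(S'_s)$ are martingales in this filtration, so
$$I(s_-)\le I(s)+\big(\mathbb E\|M_s(S_s)-M_s(S'_s)\|^2\big)^{1/2}.\tag{18}$$

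Draw labels $\sigma'$ from the posterior given $(G,S')$. Fix $s\le s_0$, and let $y^*$ and $y'^*$ be the reference messages for $(\sigma,S_s)$ and $(\sigma',S'_s)$.

At time $s_-$ these messages agree up to $o(1)$, because they are determined by $(G,S_{s_-})$. By continuity at $s=0$, they are within $\varepsilon_{t_0}$ of each other at time $s$, provided $s_0$ is small. Moreover, $y'^*$ is an approximate fixed point for the survey $S'_s$. So it is a fixed point for the survey $S_s$ up to an error $P\|S_s-S'_s\|+\eta^3$.

Apply Corollary 6.1(b) to the constant sequence $y'^*$, and then Fact 3.2. For some $P_1\le P$, whp
$$\|M_s(S_s)-M_s(S'_s)\|\le P_1\|S_s-S'_s\|+\eta^2 .$$
Hence $u(s)=(\mathbb E\|S_s-S'_s\|^2)^{1/2}$ satisfies
$$u(s)\le\int_{s_-}^s(I+P_1u+\eta^2)+o(1).$$
For $s\le s_1=1/(2P_1)$, this gives $u(s)\le P\sqrt\eta+o(1)$. Now average (18) over $s\in[s_1/2,s_1]$. ∎

### 6.2 Proof of Lemma 6.4

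Let $L=\eta^{-\gamma}$. Write $\lessapprox$ for an inequality up to a factor $\eta^{-o(1)}$ as $\eta\to0$. For $w\ge L^{-2}$, (15) gives $N_j(w,a)\lessapprox L^2\eta w/a^2$. For smaller $w$, put $w_+=Lw$. We prove that whp, at late times,
$$N_j(w,a)\lessapprox\frac{N_j(4w_+,a/4)}L+\max_{j-J-1\le i\le j}N_i(4w_+,w_+)+\frac{L^2\eta w}{a^2}.\tag{19}$$
Iterating this $O(1/\gamma)$ times gives $N_j(w,a)\lessapprox L^2\eta w/a^2$, as required.

The idea is to exchange edges whose messages agree to within $w_+$. This barely affects the rest of the graph, but it spreads $H_v$ over an interval of length $w_+$.

*Step 1: discarding vertices.* Let $D$ be the least integer with $\Pr(\mathrm{Poi}(d)\ge D)\le\eta^{10}$. Then $e^{O(D)}\lessapprox1$. Call a core edge $x\to v$ *gentle* if:

- $v$ is untouched, and both endpoints have degree at most $D$;
- every message entering $v$ has $|r_i|\le w_+$ for $j-J-1\le i\le j$.

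A gentle edge has $|r_i|\le Pw_+$ in both directions during the decoder's $J$ steps. Here and below we ignore the $o(n)$ edges at which $y^*$ is not nearly fixed by $F$.

Sort the directed core edges into *cells*, by placing $(h^*_{x\to v},h^*_{v\to x})$ in a grid of side $w_+$. For each $v$ counted by $N_j(w,a)$, choose a neighbor $x_1$ with $|r_j(x_1\to v)|\ge a$, and a core edge $x\to v$ with $x\ne x_1$. Discard $v$ in any of these cases:

- the edge $x\to v$ is not gentle;
- fewer than half of the edges in its cell are gentle;
- its cell has density below $L^3\eta$.

All edges in the cells in question have $|H^*|\le3w_+$ at their heads. Among cells that contain a gentle edge, only $O(D/w_+)$ are in question. So the discarded density is bounded by the last two terms of (19).

Let $V$ be the set of remaining vertices, and let $\varrho$ be its density. We may assume
$$\varrho\ge P_2\,\eta w_+^2/a^2\ge P_2L^2\eta,\tag{20}$$
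where $P_2$ is any fixed power of $\log(1/\eta)$, since otherwise (19) already holds.

*Step 2: switching.* Make $k=\lceil\epsilon n\rceil$ independent *proposals*. Each consists of a uniform $v\in V$ with its edge $x\to v$, and a uniform gentle edge $x'\to v'$ from the same cell. We record a proposal by its half-edges at $v$ and $v'$. Any given edge occurs in a proposal with probability at most $C/(\varrho n)$.

Perform each proposal whose four endpoints are distinct and appear in no other proposal. To perform it, replace $xv$ and $x'v'$ by $x'v$ and $xv'$. Call the resulting multigraph $G^\dagger$. It has the same half-edges as $G$, and the same half-edges lie in its core.

Run two decoders on $G^\dagger$, using the transcripts for $y^*$ and for $y_j$. Start both from the messages computed on $G^\dagger$ from the labels at depth $C\log\log(1/\eta)$. This start is within $\varepsilon_t/2$ of $y^*$, by Lemma 4.1 and because the switches affect at most a $P\eta$ fraction of its entries.

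Let $\tilde r_i$ be the error of either decoder. Up to $o(1)$, a switch does not affect the messages that enter its four endpoints in $G$. Indeed, the decoders make boundedly many nonbacktracking steps, and one switch changes the averages in $\mathcal N$ by $o(1)$. With probability $1-o(1)$, its two edges are far from each other and from short cycles.

We may therefore evaluate those messages with that proposal omitted, which makes the proposal independent of the decoder. Taking expectations over the proposals, each proposal satisfies
$$\mathbb E\Big[1_{\text{performed}}\sum_{e\text{ entering its endpoints in }G}\tilde r_i(e)^2\Big]\le\frac P\varrho\,\mathbb E\|\tilde r_i\|^2+o(1).\tag{21}$$

Along either target trajectory, exchanged messages differ by at most $Pw_+$. So $\tilde r_i$ satisfies (7) on $G$, with $\|g_i\|\le P\sqrt\eta$ always. By (21),
$$\mathbb E\|g_i\|^2\le P\eta w_+^2+P(\eta/\varrho)\,\mathbb E\|\tilde r_i\|^2 .$$
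By (20), the last coefficient is at most $P/L^2$. Corollary 6.1(a) therefore gives $\mathbb E\|\tilde r_J\|^2\le P\eta w_+^2$.

Call a proposal *successful* if it is performed, and both decoders end with error at most $a/(10D)$ on all the messages in (21). Use (20), (21) and Markov's inequality, with $P_2$ large. With probability at least $1/2$, both of the following hold:

- $\|\tilde r_J\|^2\le P\eta w_+^2$ for both decoders;
- all but a $1/\log(1/\eta)$ fraction of the proposals succeed.

Call this event $\mathcal E$.

*Step 3: guessing the proposals.* We define a distribution $q$ on pairs of half-edges, using only $G^\dagger$, $\sigma$ and the two transcripts. With probability $1/2$, it is uniform. Otherwise it proceeds as follows, with fields computed by the decoder for $y^*$.

1. Choose a uniform core vertex $v$ that has $|H_v|\le3w_+$ and an incoming message on which the two decoders differ by at least $a/2$.
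2. Choose a uniform half-edge at $v$. Let $h$ be its outgoing field.
3. Choose a uniform core half-edge whose outgoing field is within $2w_+$ of $h$, and whose incoming message is within $2w$ of $-h$.

An empty choice is resolved arbitrarily. Every successful proposal is a possible outcome.

On $\mathcal E$, the choices in item 1 have density at most
$$\varrho^\dagger=N_j(4w_+,a/4)+P\eta w_+^2/a^2 .$$

Now take a successful proposal whose cell has density $\upsilon$, and count the choices in item 3. Switched edges, high degrees and decoding errors above $w$ account for density at most $P\eta L^2\le P\upsilon/L$.

Every other choice has, in $G$, an outgoing field within $4w_+$ of $h^*_{v\to x}$. Its incoming message is within $5w$ of $y^*_{x\to v}$. Since $|h^*_{x\to v}|\le\beta D$, its incoming field lies in an interval of length $we^{O(D)}$. The joint density of the two fields on a core edge is comparable to $g\otimes g$. So Lemma 4.3(b) bounds the density of these choices by $\eta^{-o(1)}\upsilon/L$.

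Let $p$ be the true law of a proposal, so that $p\le C/(\varrho\upsilon n^2)$. On $\mathcal E$, each successful proposal has $q/p\ge\eta^{o(1)}L\varrho/\varrho^\dagger$. Every proposal has $q/p\ge c\eta^2$.

*Step 4: counting.* Fix $\sigma$. For each $G$ that admits a run and a late time violating (19), fix one such choice.

Given the proposals and the subset that is performed, the map $G\mapsto G^\dagger$ is injective. By (11), it changes the probability in the Poisson model by a factor of at most $C^k$. Sum over $G^\dagger$, the two transcripts, the subset and the proposals. This gives
$$\mathbb E\Big[1_{\{G\text{ admits a violation}\}}\prod_{\text{proposals}}\frac qp\Big]\le C^k\,2^k\,e^{2\epsilon n}.$$
So, except with probability $o(1)$, the product is at most $(C')^k$.

On $\mathcal E$, the unsuccessful proposals contribute a factor of at least $c^k$. Step 3 then gives $\varrho\lessapprox\varrho^\dagger/L$, which implies (19). Since $\mathcal E$ has conditional probability at least $1/2$, a violation has probability $o(1)$. ∎

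## 7 Lower bounds

*Proof of Theorem 1.2(b).* Isolate each vertex independently with probability $p=\eta/(2d)$. Whp this deletes at most $\eta n$ edges. The other vertices form a block model of smaller degree, whose $\mathbb Em^2$ and $\mathbb E|m|$ are no larger than before.

By (2), every estimator has mean squared error at least $1-(1-p)\mathbb Em^2-o(1)$, and overlap at most $(1-p)\mathbb E|m|+o(1)$. ∎

For part (a), fix $p\in(1,2)$ with $4/(3+p)<\alpha$, and set
$$w=\eta^{2/(3+p)},\qquad k=\lfloor\log_dw^{-p}\rfloor .$$
Then $\eta d^k$, $\eta/w^2$ and $1/(d^kw)$ are all bounded by positive powers of $\eta$.

Mark each edge of $G$ as a *candidate* with probability $\eta/d$, and orient the candidates at random. The adversary keeps a candidate $e$ if a bit $b_e$ equals $+1$, and deletes it if $b_e=-1$. The *fair* adversary uses independent uniform bits. Its output $G'$ is a block model, whose reference fields and means we denote by $H'$ and $m'$.

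**Lemma 7.1 (One edge decides many signs).** *Suppose $d\lambda^2-1$ and then $\eta$ are sufficiently small. There is an odd integer $N\asymp d^kw$ with the following property. From $G$, the candidates and a weak survey, one can choose disjoint sets $V_e$, each empty or of size $N$, and signs $\kappa_v$, such that:*

*(i) $V=\bigcup_eV_e$ is an independent set of vertices with degree $j_0+1$ and $|S_v|\le1$, and $\mathbb E|V|\ge c\eta Nn$;*

*(ii) each $v\in V_e$ is joined to $e$ by a candidate-free path of length $k$, and has at most $d^k\log^2(1/\eta)$ edges within distance $k+2$;*

*(iii) under the fair adversary, the expected number of $v\in V_e$ with $b_e\kappa_vH'_v<w$, summed over $e$, is at most $\eta^{1+c}Nn$.*

*Proof of Theorem 1.2(a).* Suppose an estimator $\hat\sigma$ loses at most $w^2/\log^3(1/\eta)$ against the fair adversary, since otherwise we are done. We build an adversary against which it loses $cw^2$.

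*The estimator follows the bits.* Consider the fair adversary, and let $\varsigma=\operatorname{sgn}\langle\hat\sigma,m'\rangle$. By (2) and $\mathbb E|m'|\le\mathrm{OPT}$, the vertices with $|H'_v|\ge w$ and $\varsigma\hat\sigma_v\ne\operatorname{sgn}H'_v$ have expected density at most $Cw/\log^3(1/\eta)$.

Condition on $G'$, $\sigma$ and the estimator's coins. Each edge of $G'$ is a candidate with probability $O(\eta)$, and each non-edge with probability $O(\eta/n)$. By (ii), any given vertex lies in $V$ with conditional probability at most $C\eta d^k\log^2(1/\eta)$.

So the errors above occupy a part of $V$ of expected density $O(\eta N/\log(1/\eta))$. Together with (i) and (iii), this gives
$$\mathbb E[\varsigma\Upsilon]\ge c\eta N,\qquad\text{where }\ \Upsilon=\frac1n\sum_e\sum_{v\in V_e}\hat\sigma_vb_e\kappa_v .\tag{22}$$

*The attack.* Let $\mathcal I$ consist of $G$, the candidates, the survey and the labels outside $V$. Given $\mathcal I$ and all other labels, a vertex $v\in V$ has label $+1$ with probability $\pi_v+O(|\langle\sigma,1\rangle|)+o(1)$. Here $\pi_v\in[c_1,1-c_1]$ is determined by $\mathcal I$.

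Reveal the labels in $V$ one at a time. This couples them, with $o(n)$ expected disagreements, to labels that are independent given $\mathcal I$ and have probabilities $\pi_v$. Represent each of the latter as a fair sign $\xi_v$ with probability $2c_1$, and as an independent variable otherwise.

The adversary samples the $\xi_v$ from their conditional law given everything it knows. It sets
$$b_e=-\operatorname{sgn}\sum_{v\in V_e}\kappa_v\xi_v,$$
using a fair bit if $V_e$ is empty.

Given $\mathcal I$, these bits are still independent and uniform. So $(\mathcal I,b,\hat\sigma)$ has the same law as under the fair adversary. But conditioning on $b$ now shifts the mean of the label of $v\in V_e$ by $-\delta b_e\kappa_v$, where $\delta\asymp N^{-1/2}$.

By the law of large numbers over the groups, there is a function $\Xi$ of $(\mathcal I,\hat\sigma)$ such that
$$\langle\hat\sigma,\sigma\rangle=\begin{cases}\Xi+o(1)&\text{under the fair adversary,}\\ \Xi-\delta\Upsilon+o(1)&\text{under the attack.}\end{cases}$$
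By (2), $|\Xi|\le\mathrm{OPT}+o(1)$ whp. By our assumption on the estimator, $|\Xi|\ge\mathrm{OPT}/2$ except with probability $O(w^2)$. On that event, $\operatorname{sgn}\Xi=\varsigma$ whp in the fair experiment. Since $|\Upsilon|\le\eta N$ whp, (22) gives
$$\mathbb E|\Xi-\delta\Upsilon|\le\mathrm{OPT}-c\eta\sqrt N+o(1).$$
Finally, $\eta\sqrt N\asymp w^2=\eta^{4/(3+p)}$. ∎

*Proof of Lemma 7.1.* We work on the limit tree. By Fact 3.2, for fixed $\eta$ the construction can be carried out on $G$ with arbitrarily small error, using a sufficiently weak survey. The conditions on degrees, distances and $|S_v|$ can be imposed exactly.

Let $v$ be at depth $k$ beyond the head of a candidate $e$. Let $H_v^+$ and $H_v^-$ be its fields with and without $e$, with all other edges present. Put $\kappa_v=\operatorname{sgn}(H_v^+-H_v^-)$. Call $v$ *eligible* if it has exactly $j_0$ children, all alive, and
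$$|H_v^+-H_v^-|\ge5w,\qquad\kappa_vH_v^-\in[-3w,-2w].$$
An eligible vertex satisfies $b\kappa_vH_v^b\ge2w$ for both values of $b$.

*The influence is large.* For fixed $d$, the quantity $\mathbb Em^2$ is an infimum of continuous functions of $\lambda$, and it vanishes at $d\lambda^2=1$ [EKPS00, MNS15]. Since $|h|\le\beta\deg$, it follows that $\mathbb Eh^2\to0$ as $d\lambda^2\downarrow1$.

Let $h_1,\dots,h_k$ be the fields along a typical path from $e$ to $v$. They satisfy $\|h_i\|\le\|h\|/(1-|\lambda|)$. By (1) and $|f'(h)|\ge|\lambda|e^{-h^2}$,
$$|H_v^+-H_v^-|\ge c\,|y_e|\,|\lambda|^k\exp\Big(-\sum_ih_i^2\Big).$$
We have $|y_e|\ge c$ with probability at least half the survival probability. By Markov's inequality, with probability bounded below we also have $\sum_ih_i^2\le C_dk\,\mathbb Eh^2$, where $C_d$ depends only on $d$. Since $|\lambda|^k\ge w^{p/2}$ and $p<2$, the influence then exceeds $5w$, provided $\mathbb Eh^2$ is small enough.

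*Counting eligible vertices.* The influence does not depend on the subtree of $v$. By Lemma 4.3(a), $v$ is therefore eligible with probability $\asymp w$.

For two vertices $v\ne v'$, let $h$ and $h'$ be the fields contributed by their children. Given everything else,
$$H_v^-=h+\psi(h'),\qquad H_{v'}^-=h'+\tilde\psi(h),$$
where $\psi$ and $\tilde\psi$ are $|\lambda|$-Lipschitz. Eligibility of both vertices confines $(h,h')$ to a set of diameter $Cw$, which has probability at most $Cw^2$. By the Paley–Zygmund inequality, $e$ has at least $cd^kw$ eligible vertices with probability at least $c$.

Remove the eligible vertices that violate the size bound in (ii), or have another candidate within distance $k+2$. In expectation this removes a vanishing fraction, because $\eta d^k\log^2(1/\eta)\to0$. Let $V_e$ consist of $N$ of the remaining vertices when there are that many, and be empty otherwise. This proves (i) and (ii).

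*The other deletions.* Apply Theorem 1.1(b) to the fair adversary. Since $m'$ is a conditional expectation of $m$,
$$\mathbb E(m-m')^2=\mathbb Em^2-\mathbb Em'^2\le P\eta .$$
So the deletions change a typical message by more than $w/(j_0+1)$ with probability at most $P\eta/w^2\le\eta^c$.

If an eligible $v$ fails (iii), then the deletions of edges other than $e$ change one of its $j_0+1$ incoming messages by that much. For a child's message, this has probability $O(\eta^c)$.

Behind the parent's message lies a Poisson tree biased by the size of one generation. The bias has bounded second moment, so the Cauchy–Schwarz inequality gives probability $O(\eta^{c/2})$.

In either case, condition on everything except the subtree of some other child. By Lemma 4.3(a), eligibility then has probability at most $Cw$. Summing over the $d^k$ expected vertices per candidate gives (iii), after decreasing $c$. ∎
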